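# Convergence and instability of the H(curl)-based semi-Lagrangian method for three-dimensional incompressible flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** A main reason for approximating incompressible flow in H(curl) is the semi-Lagrangian method that transports the velocity as a Whitney 1-form. We analyze its first-order version in three dimensions. For fixed viscosity and no-slip walls imposed by Nitsche's method, the velocity error is $O(h+\tau)$ on every Lipschitz polyhedron. Edge and corner singularities are allowed, and no CFL condition is needed if the advecting velocity is averaged over a suitable radius. However, the method is not robust as the viscosity vanishes. We construct shape-regular, quasi-uniform meshes on which a uniform flow amplifies perturbations like $e^{ct/h}$, however small the time step. Hence neither the method nor the underlying upwind discretization of the Lie derivative is stable in general. For periodic flows, we prove that a penalty on vorticity jumps restores the $O(h+\tau)$ bound uniformly in the viscosity, including the Euler equations.

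## 1 Introduction

By Kelvin's circulation theorem, the velocity of an ideal fluid, regarded as a 1-form, is carried by its own flow up to a gradient. This suggests a time step for edge elements: trace every mesh edge backwards, integrate the old velocity along its image, and take the result as the new degree of freedom. The step is local and commutes with the curl. It goes back to Bossavit's extrusion [3] and was developed for linear transport in [6, 12].

Tonnon and Hiptmair [15] applied this step to the Navier–Stokes and Euler equations with free boundary conditions. They observed very good stability for vanishing viscosity. With this application as one of their motivations, Boon, Tonnon and Zampa [2] imposed no-slip conditions in H(curl) by Nitsche's method and analyzed the stationary Stokes problem.

It remains to know whether the resulting flow solver converges, and whether it does so uniformly in the viscosity. To our knowledge both questions are open, the second even for linear transport. The convergence results in [7, 8, 14] obtain stability from an $L^2$ projection, and inexact projections can destroy it [11]. Lowest-order interpolation is monotone for scalars and densities, but not for 1-forms. The viscosity-robust estimates for edge elements in [1, 18] concern Eulerian methods.

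We answer both questions for the first-order method.

- For fixed viscosity and no-slip walls, it converges at the optimal rate in $L^2$ (Theorem 3.6).
- For viscosity below a multiple of the mesh size, it can diverge, already at a uniform flow (Theorem 4.2).
- With a penalty on the vorticity jumps, it converges at the optimal rate on the torus, uniformly in the viscosity (Theorem 4.5).

Section 2 fixes the functional framework. Section 3 defines and analyzes the method with no-slip walls, Section 4 treats vanishing viscosity, and Section 5 concludes.

### 1.1 The Navier–Stokes equations in rotation form

Let $\Omega\subset\mathbb R^3$ be a bounded, connected Lipschitz polyhedron with boundary $\Gamma$ and outer normal $n$. Its topology is arbitrary and it need not be convex. Given a viscosity $\nu$ and a force $f$, the velocity $u$ and the Bernoulli pressure $p$ satisfy
$$
\partial_tu+\omega\times u+\nu\operatorname{curl}\omega+\nabla p=f,\qquad \omega=\operatorname{curl}u,\qquad \operatorname{div}u=0 \tag{1.1}
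$$
in $(0,T)\times\Omega$, with $u=0$ on $\Gamma$.

## 2 The functional framework

### 2.1 Functional setting

We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ products on $\Omega$ and $\Gamma$. The norms of $L^2(\Omega)$, $L^p(\Omega)$ and $L^2(D)$ are $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_D$. The space $H$ is the $L^2$ closure of the divergence-free test fields, and $d=\operatorname{dist}(\cdot,\Gamma)$. Constants hidden in $\lesssim$ do not depend on the discretization parameters.

For $s>1/2$, the trace theorem gives $\|F\|_{\{d<t\}}\lesssim t^{1/2}\|F\|_{H^s}$. Integrating the square against $t^{-3}$ over $t>h$ yields
$$
\|F/(d+h)\|\lesssim h^{-1/2}\|F\|_{H^s}. \tag{2.1}
$$

### 2.2 Regularity of the Stokes problem

For $g\in H$, let $w\in H_0^1(\Omega)^3\cap H$ and a mean-free $\pi$ solve $\operatorname{curl}\operatorname{curl}w+\nabla\pi=g$. We write $w=Sg$. The Stokes operator is $A=S^{-1}$, and $D(A)=S(H)$ carries the norm $\|A\cdot\|$.

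By [5, Thm. 9.20] and [10], there is $s=s(\Omega)\in(1/2,1)$ such that
$$
\|w\|_{H^{1+s}}+\|\pi\|_{H^s}\lesssim\|g\|. \tag{2.2}
$$
In particular, $w\in C^{s-1/2}(\overline\Omega)$ and $\nabla w\in L^3$.

The pressure $\pi$ is harmonic. On each ball of a Whitney covering, apply interior estimates to $\pi$ minus its mean and to $w$ minus a divergence-free affine field. The fractional Poincaré inequality and summation give
$$
\|d^{1-s}\nabla^2w\|+\|d^{1-s}\nabla\pi\|+\|d^{2-s}\nabla^2\pi\|\lesssim\|g\|. \tag{2.3}
$$
Since $d^{s-1}\in L^2$, both $\operatorname{curl}w$ and $\pi$ belong to $W^{1,1}(\Omega)$.

## 3 A semi-Lagrangian method with no-slip walls

### 3.1 Preliminary definitions and inequalities

Consider shape-regular, quasi-uniform tetrahedral meshes of size $h\le1/2$. Let $Q_h$ be the continuous piecewise linear functions, $\mathring Q_h$ those vanishing on $\Gamma$, and $V_h$ the Whitney edge elements. The nodal and edge interpolants are $I_h^0$ and $I_h$. Let $X_h$ be the orthogonal complement of $\nabla Q_h$ in $V_h$.

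The Nitsche form of [2] and the associated seminorm are
$$
\begin{aligned}
a_h(u,v)&=(\operatorname{curl}u,\operatorname{curl}v)+\langle n\times\operatorname{curl}u,v\rangle+\langle u,n\times\operatorname{curl}v\rangle+\tfrac{C_w}{h}\langle u\times n,v\times n\rangle,\\
|v|_\#^2&=\|\operatorname{curl}v\|^2+h^{-1}\|v\times n\|_\Gamma^2+h\|n\times\operatorname{curl}v\|_\Gamma^2 .
\end{aligned}
$$
We have $|a_h(u,v)|\lesssim|u|_\#|v|_\#$. We fix $C_w$ so large that $a_h(v,v)\gtrsim|v|_\#^2$ on $V_h$; see [2, Sec. 3.4]. We also use the weight
$$
\rho=d+\Lambda h,\qquad \rho_K=\min_K\rho,
$$
where $K$ is an element and $\Lambda\ge1$ is fixed in Lemma 3.4.

We need the following case of the interior estimate of Schatz and Wahlbin [13, Thm. 1.2]. Let $B\subset\Omega$ be a ball with center $x$ and radius $\ell\ge c_0h$. If $\psi\in Q_h$ satisfies $(\nabla\psi,\nabla q)=(G,\nabla q)$ for all $q\in Q_h$ supported in $B$, then
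$$
|\nabla\psi(x)|\lesssim \ell^{-3/2}\|\nabla\psi\|_B+|\log h|\,\|G\|_\infty. \tag{3.1}
$$

The next lemma adapts the Hodge mapping argument of [9, Sec. 4] by extending fields by zero.

**Lemma 3.1 (Discrete embeddings).** *Every $v\in V_h$ can be written as $v=z+\nabla q+r$, where $z\in H^1(\mathbb R^3)^3$ is divergence-free, $q\in Q_h$, and*
$$
\|\nabla z\|_{\mathbb R^3}+h^{-1}\|r\|\lesssim|v|_\#. \tag{3.2}
$$
*For $v\in X_h$ and $\varphi\in H^1(\Omega)$,*
$$
\|v\|_6+\|v/\rho\|\lesssim|v|_\#,\qquad |(\nabla\varphi,v)|\lesssim h\|\nabla\varphi\|\,|v|_\#. \tag{3.3}
$$

*Proof.* Set the boundary degrees of freedom of $v$ to zero and extend the result $v_0$ by zero. Scaling gives $\|\operatorname{curl}v_0\|+h^{-1}\|v-v_0\|\lesssim|v|_\#$.

Let $v_0=z+\nabla\phi$ be the Helmholtz decomposition in $\mathbb R^3$, so that $\|\nabla z\|_{\mathbb R^3}=\|\operatorname{curl}v_0\|$. On each element, $|\nabla v_0|\le|\operatorname{curl}v_0|$. Hence $\phi$ is piecewise $H^2$ and continuous on $\overline\Omega$. With $q=I_h^0\phi$ and $\chi=\phi-q$ we get $\|\chi\|_{H^1(\Omega)}\lesssim h|v|_\#$. This proves (3.2) with $r=v-v_0+\nabla\chi$.

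Now let $v\in X_h$, and extend $\chi$ boundedly to $H^1(\mathbb R^3)$. Then
$$
\|\nabla\phi\|_{\mathbb R^3}^2=(v_0,\nabla\chi)+(v_0,\nabla q)=(\nabla\phi,\nabla\chi)_{\mathbb R^3}+(v_0-v,\nabla\phi-\nabla\chi).
$$
It follows that $\|\nabla\phi\|_{\mathbb R^3}\lesssim h|v|_\#$, and therefore $\|v-z\|+\|z\|_{\mathbb R^3\setminus\Omega}\lesssim h|v|_\#$.

A ball of radius $2h$ centered on $\Gamma$ has a fixed fraction of its volume outside $\Omega$. Poincaré's inequality on such balls gives $\|z\|_{\{d<h\}}\lesssim h|v|_\#$. Thus the Scott–Zhang interpolant $z_h\in\mathring Q_h^3$ of $\min(1,d/h)z$ satisfies
$$
\|\nabla z_h\|+h^{-1}\|v-z_h\|\lesssim|v|_\#.
$$
The first bound in (3.3) follows from the Sobolev and Hardy inequalities for $z_h$ and an inverse inequality for $v-z_h$. For the second, let $\varphi_h$ be the Clément interpolant and write
$$
(\nabla\varphi,v)=(\nabla(\varphi-\varphi_h),v-z_h)-(\varphi-\varphi_h,\operatorname{div}z_h).\qquad\square
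$$

### 3.2 The time step

A Whitney field is discontinuous, so it must be averaged before it defines a flow [15]. We use a mollifier. Let $\eta\ge0$ be smooth, supported in the unit ball and of integral one. For $\delta\ge h$, set $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$ and
$$
Rv=I_h^0\big(\min(1,d/\delta)\,(\eta_\delta*v)\big)\in\mathring Q_h^3,
$$
where $v$ is extended by zero.

**Lemma 3.2 (Averaging).** *For $2\le p\le\infty$, $v\in L^p$ and $z\in W^{1,p}$ with zero trace,*
$$
\|Rv\|_p+\delta\|\nabla Rv\|_p\lesssim\|v\|_p,\qquad \|Rz-z\|_p+\delta\|\nabla Rz\|_p\lesssim\delta\|\nabla z\|_p .
$$
*For $p=6$ we also have*
$$
\|Rv\|_\infty+\delta\|\nabla Rv\|_\infty\lesssim\delta^{-1/2}\|v\|_6,\qquad \|\nabla Rz\|_\infty\lesssim\delta^{-1/2}\|\nabla z\|_6 .
$$

*Proof.* At each point, $|Rv|+\delta|\nabla Rv|$ is bounded by a multiple of the mean of $|v|$ over the surrounding ball of radius $2\delta$. This gives the bounds for $v$. At distance more than $2\delta$ from $\Gamma$, the operator $R$ reproduces constants, so we may subtract a local mean from $z$ and use Poincaré's inequality. Closer to $\Gamma$, we use Friedrichs' inequality on balls of radius comparable to $\delta$. $\square$

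Let $t_n=n\tau$, and let $f^n$ be the mean of $f$ over $(t_{n-1},t_n)$. Given $u_h^{n-1}$, put
$$
b=Ru_h^{n-1},\qquad \Phi_\sigma(x)=x-\sigma b(x).
$$
For $v\in V_h$, the integral of $I_h\Phi_\tau^*v$ over an edge $e$ is the integral of $v$ over the segment $\Phi_\tau(e)$. The method seeks $u_h^n\in X_h$ and $p_h^n\in Q_h/\mathbb R$ such that
$$
\tau^{-1}(u_h^n-I_h\Phi_\tau^*u_h^{n-1},v)+\nu a_h(u_h^n,v)+(\nabla p_h^n,v)=(f^n,v)\qquad\forall v\in V_h. \tag{3.4}
$$

Suppose that
$$
\tau\|\nabla b\|_\infty\le 1/2. \tag{3.5}
$$
For $0\le\sigma\le\tau$, the map $\Phi_\sigma$ then extends by the identity to a uniformly bi-Lipschitz map of $\mathbb R^3$. It maps $\overline\Omega$ onto itself and changes $\rho$ by at most a factor two. In this case (3.4) is well defined and uniquely solvable. Moreover, the average
$$
\overline G=\frac1\tau\int_0^\tau G\circ\Phi_\sigma\,d\sigma
$$
is bounded in $L^p$ and in the norm $\|\rho\,\cdot\|$.

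For an edge $e$ with unit tangent $t_e$, define $N(b,v)\in V_h$ by
$$
\int_eN(b,v)\cdot t_e=\frac1\tau\int_0^\tau\!\!\int_e\big((\operatorname{curl}v)\circ\Phi_\sigma\times b\big)\cdot D\Phi_\sigma t_e\;dl\,d\sigma. \tag{3.6}
$$
This is $\tau^{-1}$ times the flux of $\operatorname{curl}v$ through the surface swept by $e$. Where that surface runs inside a mesh face, only the single-valued normal component enters. Stokes' theorem holds for Whitney forms on Lipschitz surfaces [17]. It gives the discrete Cartan formula
$$
I_h\Phi_\tau^*v=v-\tau N(b,v)+\nabla\psi, \tag{3.7}
$$
where $\psi\in Q_h$ and $\psi(a)$ is the integral of $v$ from the vertex $a$ to $\Phi_\tau(a)$.

**Lemma 3.3 (Transport).** *Assume (3.5) and $\|b\|_\infty\lesssim\beta$. Let $v\in V_h$, $F\in Q_h^3$ and $\alpha\in\{0,1\}$. Then $N(b,v)=\overline F\times b+r_1+r_2$, where*
$$
\|\rho^\alpha r_1\|\lesssim\beta\big(\|\rho^\alpha(\operatorname{curl}v-F)\|+h\|\rho^\alpha\nabla F\|\big),\qquad |r_2|\lesssim(h+\tau\beta)\,|\nabla b|\,\overline{|F|}.
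$$
*Furthermore, $\|\rho^\alpha(\overline F-F)\|\lesssim\tau\beta\|\rho^\alpha\nabla F\|$ and $\|N(b,v)\|\lesssim\beta\|\operatorname{curl}v\|$.*

*Proof.* Let $G(y)$ be the maximum of $|\operatorname{curl}v-F|+h|\nabla F|$ over the elements within distance $2h$ of $y$. Inverse inequalities bound $\|\rho^\alpha G\|$ by the bracket in the estimate for $r_1$.

Fix a point $x$ in an element $K$. On each edge of $K$, the integrand in (3.6) differs from $(F(\Phi_\sigma x)\times b(x))\cdot t_e$ by at most a multiple of
$$
\beta\,G(\Phi_\sigma x)+(h+\tau\beta)\,|\nabla b(x)|\,|F(\Phi_\sigma x)|.
$$
Constant fields belong to the local Whitney space. A field in that space is bounded by a multiple of its largest tangential edge mean. Hence
$$
|N(b,v)-\overline F\times b|\lesssim\beta\overline G+(h+\tau\beta)|\nabla b|\,\overline{|F|}
$$
at $x$, which yields the splitting. The remaining claims follow from $|\overline F-F|\lesssim\tau\beta\overline{|\nabla F|}$ and from the choice $F=0$. $\square$

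### 3.3 Stability and accuracy of the Stokes projection

Define $S_hg\in X_h$ by $a_h(S_hg,v)=(g,v)$ for all $v\in X_h$. The estimates in [2] give no rate for Whitney elements in three dimensions, and we also need weighted and pointwise bounds. We work with the norms
$$
[y]^2=\sum_Kh^3\rho_K^{-2}\|y\|_{L^\infty(K)}^2,\qquad [G]_*^2=\sum_Kh^{-3}\rho_K^2\|G\|_{L^1(K)}^2.
$$
They satisfy $|(G,y)|\le[G]_*[y]$. On piecewise polynomials they are equivalent to $\|y/\rho\|$ and $\|\rho G\|$.

**Lemma 3.4 (Inf-sup).** *For $\Lambda$ large enough, the symmetric form*
$$
\mathcal B\big((v,q),(v',q')\big)=a_h(v,v')+(\nabla q,v')+(v,\nabla q')
$$
*is bounded in the norm $|v|_\#+[v]+[\nabla q]_*$ and uniformly inf-sup stable on $V_h\times Q_h/\mathbb R$.*

*Proof.* Boundedness is immediate, and coercivity on $X_h$ follows from (3.3). For $v\in V_h$ and $k\in\{2,4\}$, set $W_kv=I_h(\rho^kv)$. Since $\rho$ is 1-Lipschitz,
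$$
\|W_kv-\rho_K^kv\|_K+h\|\operatorname{curl}(W_kv-\rho_K^kv)\|_K\le Ch\rho_K^{k-1}\|v\|_K, \tag{3.8}
$$
with $C$ independent of $\Lambda\ge1$. Fix $\Lambda\ge2C$. Then
$$
(W_kv,v)\gtrsim\|\rho^{k/2}v\|^2. \tag{3.9}
$$
For $v=W_2\nabla q$, (3.8) and the discrete trace inequality give $|v|_\#+[v]\lesssim\|\rho\nabla q\|$. Together with (3.9), this verifies Brezzi's conditions. $\square$

**Lemma 3.5 (Stokes projection).** *For $g\in H$, the error $E=Sg-S_hg$ satisfies*
$$
\|E\|+h^{1/2}|E|_\#+\|\rho\operatorname{curl}E\|\lesssim h\|g\|.
$$
*Moreover, $\|S_hg\|_\infty\lesssim\|g\|$.*

*Proof.* Let $\|g\|=1$. Denote the exact and discrete Stokes pairs by $(w,\pi)$ and $(w_h,\pi_h)$.

*Step 1: Interpolation.* Let $w_I=I_hw$ and let $\pi_I$ be the Clément interpolant. We claim that
$$
\begin{aligned}
|w-w_I|_\#+[w-w_I]+[\nabla(\pi-\pi_I)]_*&\lesssim h^{1/2},\\
\|w-w_I\|+\|\rho\operatorname{curl}(w-w_I)\|+[\rho\nabla(\pi-\pi_I)]_*&\lesssim h.
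\end{aligned} \tag{3.10}
$$
The tangential trace of $w_I$ vanishes, and scaling gives
$$
\begin{aligned}
h^{3/2}\|w-w_I\|_{L^\infty(K)}&\lesssim h\|\nabla w\|_K+h^{1+s}|\nabla w|_{H^s(K)},\\
\|\operatorname{curl}(w-w_I)\|_K+h^{1/2}\|\operatorname{curl}(w-w_I)\|_{\partial K}&\lesssim h^s|\nabla w|_{H^s(K)}.
\end{aligned}
$$
At distance more than $h$ from $\Gamma$, the last right-hand side can be replaced by $h\|\nabla^2w\|_K$. The velocity bounds now follow from (2.1)–(2.3).

For the pressure, let $\widetilde K$ be the element patch and consider $h^{-3/2}\|\nabla(\pi-\pi_I)\|_{L^1(K)}$. Within distance $2h$ of $\Gamma$, it is bounded by a multiple of $h^{s-1}(\|d^{1-s}\nabla\pi\|_K+|\pi|_{H^s(\widetilde K)})$. Elsewhere it is bounded by a multiple of $h\|\nabla^2\pi\|_{\widetilde K}$. In both cases it is at most $h\rho_K^{s-2}\alpha_K$ with $\sum_K\alpha_K^2\lesssim1$. This proves (3.10).

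*Step 2: Energy and $L^2$ errors.* Since $\operatorname{curl}w,\pi\in W^{1,1}$, integration by parts shows that $(w,\pi)$ satisfies the discrete equations. Lemma 3.4 and (3.10) give
$$
|E|_\#+[E]+[\nabla(\pi-\pi_h)]_*\lesssim h^{1/2}.
$$
Write $E=g'+\nabla\varphi$ with $g'\in H$, and let $(w',\pi')$ be the Stokes pair for $g'$. By Galerkin orthogonality,
$$
(E,g')=\mathcal B\big((w'-w_I',\pi'-\pi_I'),(E,\pi-\pi_h)\big)\lesssim h\|g'\|.
$$
By (3.3), $(E,\nabla\varphi)=-(w_h,\nabla\varphi)\lesssim h\|\nabla\varphi\|$. Hence $\|E\|\lesssim h$.

*Step 3: Weighted vorticity error.* Put $y=w_I-w_h$ and $q=\pi_I-\pi_h$, so that $\|y\|\lesssim h$. For $v\in V_h$, the boundary terms of $a_h(E,v)$ are bounded by a multiple of $h|E|_\#\|\rho^{-2}v\|$. The error equation and (3.10) therefore give
$$
|(\operatorname{curl}y,\operatorname{curl}v)+(\nabla q,v)|\lesssim h\big(\|\rho^{-1}\operatorname{curl}v\|+\|\rho^{-2}v\|\big).
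$$
Let $Y=\|\rho\operatorname{curl}y\|$. Taking $v=W_4\nabla q$ and using (3.8) and (3.9), we find $\|\rho^2\nabla q\|\lesssim Y+h$. Taking $v=W_2y$, we then find
$$
Y^2\lesssim\big(Y+\|\rho^2\nabla q\|\big)\|y\|+h(Y+\|y\|)\lesssim hY+h^2.
$$
Thus $Y\lesssim h$, and so $\|\rho\operatorname{curl}E\|\lesssim h$.

*Step 4: Pointwise bound.* We know that $|y|_\#+[y]\lesssim h^{1/2}$. In particular, $|y|\lesssim1$ wherever $d\le2c_0h$.

Decompose $y=z+\nabla q'+r$ as in (3.2). Let $\nabla\phi$ be the $L^2$ projection of $r$ onto $\nabla\mathring Q_h$, and set $\psi=q'+\phi$. On each element,
$$
\|y-\nabla\psi\|_K\lesssim h\|z\|_6+\|r\|\lesssim h^{3/2}.
$$
Hence $\|y-\nabla\psi\|_\infty\lesssim1$. Moreover, $(\nabla\psi,\nabla\chi)=(w_I-w,\nabla\chi)$ for all $\chi\in\mathring Q_h$, and $\|w_I-w\|_\infty\lesssim h^{s-1/2}$. If $\ell=d(x)/2\ge c_0h$, then (3.1) gives
$$
|\nabla\psi(x)|\lesssim1+\ell^{-1/2}\|y/\rho\|+h^{s-1/2}|\log h|\lesssim1.
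$$
Therefore $y$, and with it $w_h$, is uniformly bounded. $\square$

### 3.4 A priori error analysis

**Theorem 3.6 (Convergence with no-slip walls).** *Let $\nu>0$ and $f\in L^2(0,T;L^2)$, and let $u\in H^1(0,T;D(A))$ solve (1.1). Take $u_h^0=S_hAu(0)$. There are $c,C>0$, depending on $\nu$ and the solution but not on $h,\tau,\delta$, with the following property. If*
$$
h\le\delta\le c,\qquad \tau\le c\delta, \tag{3.11}
$$
*then (3.4) is well defined for $t_n\le T$, and $e^n=u(t_n)-u_h^n$ satisfies*
$$
\max_n\|e^n\|^2+\tau\sum_n\|d\operatorname{curl}e^n\|^2\le C\delta^2,\qquad \tau\sum_n|e^n|_\#^2\le C(h+\delta^2).
$$
*In particular, $\delta=\max(h,\tau/c)$ gives a velocity error $O(h+\tau)$ for all small $h$ and $\tau$, with no relation between them.*

*Proof.* Set $\hat u=S_hAu$ and $\theta^n=u_h^n-\hat u(t_n)$, so that $\theta^0=0$. By Lemma 3.5, it suffices to prove
$$
\max_{n\le m}\|\theta^n\|^2+\tau\sum_{n\le m}|\theta^n|_\#^2\le C_*^2\delta^2 \tag{3.12}
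$$
for some $C_*$. We use induction on $m$. The constant $c$ is chosen after $C_*$, and hidden constants do not depend on $C_*$.

*Step 1: The advecting velocity.* Put $b^n=Ru_h^n$ and $\beta_n=1+\delta^{-1/2}|\theta^n|_\#$. Lemmas 3.1, 3.2 and 3.5 give
$$
\|b^n\|_\infty+\delta\|\nabla b^n\|_\infty\lesssim\beta_n,\qquad \|b^n-u(t_n)\|+\delta\|\nabla b^n\|\lesssim\delta+\|\theta^n\|. \tag{3.13}
$$
Assume (3.12). For $n\le m$ we then have
$$
\tau\beta_n\le(c+C_*c^{1/2})\delta,\qquad \tau\sum_{n\le m}(\beta_n-1)^2\le C_*^2\delta.
$$
For small $c$, (3.5) follows, so $u_h^{m+1}$ exists. In addition, $\tau\beta_n\le\delta$, $\tau\sum_n\beta_n^2\le2T+1$, and $\max_n\tau\beta_n^2$ is as small as we wish.

*Step 2: The error equation.* Let $1\le n\le m+1$, $b=b^{n-1}$ and $v\in X_h$. Write (1.1) as $\partial_tu+\nu Au+\omega\times u+\nabla\varphi=f$. Here $\nabla\varphi\in L^2(0,T;L^2)$ is the gradient part of $f-\omega\times u$. By (3.4) and (3.7),
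$$
\tau^{-1}(\theta^n-\theta^{n-1},v)+\nu a_h(\theta^n,v)=T_1-T_2-T_3,
$$
where
$$
\begin{aligned}
T_1&=\frac1\tau\int_{t_{n-1}}^{t_n}\big(\partial_t(u-\hat u)+\nu A(u-u(t_n))+\omega\times u-(\omega\times u)(t_{n-1})+\nabla\varphi,\;v\big)\,dt,\\
T_2&=\big(N(b,\hat u(t_{n-1}))-(\omega\times u)(t_{n-1}),\;v\big),\\
T_3&=(N(b,\theta^{n-1}),v).
\end{aligned}
$$

- Lemma 3.5, (2.2) and (3.3) give $|T_1|\lesssim\delta\gamma_n|v|_\#$. Here $\gamma_n$ is the mean of $\|A\partial_tu\|+\|\nabla\varphi\|$ over the time step, so $\tau\sum_n\gamma_n^2\lesssim1$.

- For $T_2$, evaluate all fields at $t_{n-1}$ and let $F$ be the Clément interpolant of $\omega$. Using $L^2$ stability near $\Gamma$ and (2.3) elsewhere, we have
$$
\|F\|_3+\|\rho\nabla F\|+h^{-1}\|\rho(\omega-F)\|\lesssim1.
$$
Lemma 3.3 gives
$$
N(b,\hat u)-\omega\times u=\big(\overline F\times(b-u)+r_2\big)+\big((\overline F-\omega)\times u+r_1\big).
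$$
By (3.13), the first bracket is $O(\delta+\|\theta^{n-1}\|)$ in $L^{6/5}$. By Lemmas 3.3 and 3.5, the second is $O(\beta_{n-1}\delta)$ in the norm $\|\rho\,\cdot\|$. Hence (3.3) yields $|T_2|\lesssim(\beta_{n-1}\delta+\|\theta^{n-1}\|)|v|_\#$.

- Lemma 3.3 gives $|T_3|\lesssim\beta_{n-1}|\theta^{n-1}|_\#\|v\|$.

*Step 3: Closing the induction.* Take $v=\theta^n$. By coercivity and Young's inequality, there is $c_1>0$ such that
$$
\begin{aligned}
&\|\theta^n\|^2-\|\theta^{n-1}\|^2+c_1\tau\big(2|\theta^n|_\#^2-|\theta^{n-1}|_\#^2\big)\\
&\qquad\lesssim\tau(\gamma_n^2+\beta_{n-1}^2)\delta^2+\tau\beta_{n-1}^2\big(\|\theta^{n-1}\|^2+\|\theta^n\|^2\big).
\end{aligned}
$$
Step 1 and the discrete Gronwall lemma give (3.12) for $m+1$, with a constant independent of $C_*$. We take $C_*^2$ to be that constant. $\square$

**Remark 3.7.** The space $D(A)$ contains the singularities generated by reentrant edges and corners. The theorem requires neither $u\in H^2$ nor $\nabla u\in L^\infty$. For bounded $\tau/h$, the averaging radius is a fixed multiple of $h$.

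## 4 The vanishing viscosity limit

In this section, $\Omega$ is the flat torus $\mathbb T^3$ and $\nu\ge0$. The boundary terms in $a_h$ and the cutoff in $R$ are omitted. We start from $u_h^0=P_hI_hu(0)$, where $P_h$ is the $L^2$ projection onto $X_h$. Lemmas 3.2 and 3.3 remain valid, the latter with $\alpha=0$. The scheme (3.4) and formula (3.7) now make sense without (3.5).

### 4.1 Failure of the method at high Reynolds numbers

Let $U$ be a constant velocity, and write $v_{aa'}$ for the integral of $v$ along the edge from $a$ to $a'$. As $\tau\to0$, the field $N(U,v)$ tends to $Lv$, where
$$
(Lv)_{aa'}=(\operatorname{curl}v|_K\times U)\cdot(a'-a). \tag{4.1}
$$
Here $K$ is an element into which $-U$ points from the midpoint of the edge. On edges parallel to $U$, the value is zero. Up to a gradient, $L$ is the upwind discretization of the Lie derivative by extrusion and contraction [3, 6]. The semi-discrete transport equation is $\dot v=-Lv$.

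**Lemma 4.1 (A growing mode).** *Let $U=e_3$. There are a $\mathbb Z^3$-periodic tetrahedral mesh of $\mathbb R^3$, a periodic complex Whitney field $v\ne0$, and $\xi\in\mathbb C$ such that*
$$
-Lv=\xi v,\qquad \operatorname{Re}\xi>0.
$$

*Proof.* We build the mesh upwards, in the manner of tent pitching [16]. At the same time we solve $-Lv=\xi v$ edge by edge, with $v=0$ on all vertical edges.

*Step 1: Two moves.* A *front* is a triangulation of the plane with vertex set $\mathbb Z^2$, lifted to a piecewise linear graph. Both the triangulation and the heights are $2\mathbb Z^2$-periodic. The vertices fall into four classes modulo $2\mathbb Z^2$, and no edge joins two vertices of the same class.

- A *lift* raises all vertices of one class by $\ell>0$. If the vertex $c$ is raised to $a$, each triangle at $c$ is joined to $a$ to form a tetrahedron. Each edge $[c,a']$ of the front is replaced by $[a,a']$.

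- A *flip* acts on two triangles that project to a parallelogram and share its diagonal $[c,c']$. Suppose the midpoint of the other diagonal $[a,a']$ lies at distance $\ell>0$ above that of $[c,c']$. We add the tetrahedron $[a,a',c,c']$ and its periodic translates. The edge $[a,a']$ replaces $[c,c']$ in the front.

The new tetrahedra fill the region between the two fronts and are attached along entire faces, so the mesh remains conforming. They are also the upwind elements of the new non-vertical edges.

In a lift, $-\ell U=c-a$. In a flip, $-\ell U=\frac12(c+c'-a-a')$. Insert these relations in (4.1) and use
$$
\operatorname{curl}v\cdot\big((a'-a)\times(c-a)\big)=2(v_{aa'}-v_{ac}-v_{ca'}).
$$
The equation $-Lv=\xi v$ on the new edge becomes
$$
v_{aa'}=\frac{v_{ca'}}{1+\xi\ell/2}\quad\text{(lift)},\qquad
v_{aa'}=\frac{v_{ac}+v_{ca'}+v_{ac'}+v_{c'a'}}{2(1+\xi\ell/2)}\quad\text{(flip)}. \tag{4.2}
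$$

The four corners of such a parallelogram lie in different classes. On a horizontal front, we can therefore lift the class of $a$ by $\varepsilon$, flip, and then lift the other three classes by $\varepsilon$. We call this a *thin flip*. It leaves the front horizontal. As $\varepsilon\to0$, it assigns to the new diagonal the mean of the two paths along the sides, and it leaves the other edges unchanged.

*Step 2: The mesh.* Let $\mathcal S_k$ be the triangulation with edge vectors $(1,0)$, $(k,1)$ and $(k+1,1)$. Four thin flips lead from $\mathcal S_k$ to $\mathcal S_{k+1}$, or back. Set $M=288$. Starting from a horizontal front $\mathcal S_0$, perform the following *half cycle*.

1. Pass from $\mathcal S_0$ to $\mathcal S_M$ by thin flips.
2. Raise the front by 1. Each class with even $x_2$ is lifted once by 1, and each class with odd $x_2$ is lifted twice by $1/2$.
3. Return from $\mathcal S_M$ to $\mathcal S_0$ by thin flips.

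Then repeat these operations with $x_1$ and $x_2$ exchanged, which is a symmetry of $\mathcal S_0$. The final front is a vertical translate of the first. Stacking copies gives a periodic mesh.

A front has 12 edges per period. The rules (4.2) map their initial values to their final values by a matrix $\mathcal M_\varepsilon(\xi)$, which is holomorphic for $\operatorname{Re}\xi>0$. Every non-vertical edge is created by exactly one move. Hence a nonzero fixed vector of $\mathcal M_\varepsilon(\xi)$ gives a periodic solution of $-Lv=\xi v$. As $\varepsilon\to0$, the matrix converges locally uniformly to a limit $\mathcal M_0(\xi)$.

*Step 3: The limit matrix.* Set
$$
\mu_0=(1+\xi/2)^{-1},\qquad \mu_1=(1+\xi/4)^{-2},\qquad p=\mu_0\mu_1,\qquad q=\tfrac12(\mu_0^2+\mu_1^2),
$$
and $\gamma=q-p=\frac12(\mu_0-\mu_1)^2$.

Suppose that initially all $(1,0)$-edges carry the value $x$ and all $(1,1)$-edges the value $y$. The $(0,1)$-edges are removed by the first flips, and their values play no role. The three operations act as follows.

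1. The $(M,1)$-edges receive the value $y+(M-1)x$.
2. These values are multiplied by $p$. The $(1,0)$-edges now carry $\mu_0^2x$ on even rows and $\mu_1^2x$ on odd rows.
3. Every parallelogram has one side on an even row and one on an odd row. So each new $(k-1,1)$-edge receives the value of the $(k,1)$-edges minus $qx$.

At the end, all $(0,1)$-edges carry a common value $x'$ and all $(1,1)$-edges a common value $y'$, with
$$
\begin{pmatrix}x'\\y'\end{pmatrix}=Z\begin{pmatrix}x\\y\end{pmatrix},\qquad
Z=\begin{pmatrix}-(M-1)\gamma-q&p\\-(M-1)\gamma&p\end{pmatrix}.
$$
These are exactly the inputs of the second half cycle, which applies $Z$ again. We compute
$$
\det(I+Z)=1-M\gamma-pq.
$$
At $\xi=4$ we have $\mu_0=1/3$, $\mu_1=1/4$ and $\gamma=1/288$, so this determinant is negative. It tends to 1 as $\xi\to+\infty$. Hence $Z$ has the eigenvalue $-1$ at some $\xi_0>4$.

A full cycle reproduces the corresponding pair $(x,y)$. Its output does not depend on the initial $(0,1)$-edges, so this output is a nonzero fixed vector of $\mathcal M_0(\xi_0)$.

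*Step 4: Positive thickness.* The function $\det(I-\mathcal M_0(\xi))$ vanishes at $\xi_0$ and tends to 1 as $\xi\to+\infty$. By Hurwitz's theorem, $\det(I-\mathcal M_\varepsilon(\xi))$ has a zero with positive real part for small $\varepsilon>0$. Fix such an $\varepsilon$ and rescale the axes so that all periods equal one. This multiplies the matrix of $L$ by a positive number. $\square$

Let the $m$-th mesh of $\mathbb T^3$ be this mesh scaled by $1/m$, for large integers $m$. It contains finitely many element shapes, independent of $m$. The family is therefore shape-regular and quasi-uniform, with $h$ proportional to $1/m$.

**Theorem 4.2 (Instability).** *On this family of meshes, there is $c>0$ with the following property. Let $U=e_3$, $f=0$ and $T>0$. For each $h$, choose any $0<\tau\le ch$, $0\le\nu\le ch$ and $\delta\ge h$.*

*(a) For the linear scheme, in which $b\equiv U$, the smooth divergence-free initial data with*
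$$
\limsup_{h\to0}\;e^{-cT/h}\max_{t_n\le T}\|u_h^n\|=\infty
$$
*form a residual set in the $C^\infty$ topology.*

*(b) For the nonlinear scheme (3.4), there are smooth initial data, depending on $h$, whose exact solutions converge to $U$ in $C^\infty([0,T]\times\mathbb T^3)$, while*
$$
\|u_h^n-U\|\ge c\quad\text{at some time } t_n\lesssim h^{1/2}.
$$

*Proof.* The scheme preserves $1/m$-periodicity. Rescale a period cell to unit size, and put $\lambda=m\tau$ and $\mu=m\nu$. Write $u_h^n=U+w^n$. Then $w^n$ lies in a fixed finite-dimensional space $X$ of periodic, discretely divergence-free fields. Denote its $L^2$ norm by $|\cdot|$, the projection onto it by $P$, and its curl–curl operator by $A_1$. Since $N(b,U)=0$, formula (3.7) gives
$$
w^{n+1}=(I+\lambda\mu A_1)^{-1}\big(w^n-\lambda PN(b,w^n)\big).
$$

Let $\lambda,\mu,|w|\le1$. The parallelogram swept by an edge under $U$ lies in its upwind element, up to an area $O(\lambda^2)$. Hence $N(U,w)=Lw+O(\lambda|w|)$.

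Next, $\|b-U\|_\infty\lesssim|w|$. The surfaces swept under $b$ and under $U$ can be completed to a closed surface by adding the ruled surface between the two image segments and one triangle at each end. The added area is $O(\lambda|w|)$, and the total flux of $\operatorname{curl}w$ vanishes. Thus $N(b,w)-N(U,w)=O(|w|^2)$. With $G=-PL$, we obtain
$$
w^{n+1}=w^n+\lambda Gw^n+O\big(\lambda(\lambda+\mu+|w^n|)|w^n|\big). \tag{4.3}
$$
For the linear scheme, (4.3) holds without the quadratic term and without a restriction on $|w^n|$.

The operator $L$ annihilates gradients. Therefore the mode of Lemma 4.1 satisfies $Pv\ne0$ and $GPv=\xi Pv$. Choose $0<\sigma<\operatorname{Re}\xi$ such that $B=G-\sigma I$ has no eigenvalue on the imaginary axis. Split $w=w_++w_-$ along the unstable and stable subspaces of $B$, and define the Lyapunov form
$$
\mathcal Q(w)=2\int_0^\infty\big(|e^{-tB}w_+|^2-|e^{tB}w_-|^2\big)\,dt.
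$$
Its derivative at $w$ in the direction $Bw$ is $2(|w_+|^2+|w_-|^2)\ge|w|^2$. By (4.3), there is $c_2>0$ such that
$$
\mathcal Q(w^{n+1})\ge(1+2\sigma\lambda)\mathcal Q(w^n)\qquad\text{if }\lambda,\mu,|w^n|\le c_2.
$$
Fix $w_*\in X$ with $\mathcal Q(w_*)>0$. If $w^0$ is a multiple of $w_*$, then
$$
|w^n|\gtrsim e^{\sigma mt_n/2}|w^0|. \tag{4.4}
$$
This holds for all $n$ in the linear case, and up to the first $n$ with $|w^n|>c_2$ in the nonlinear case.

There is a smooth, periodic, divergence-free field $\phi$ whose edge interpolant is $w_*$. To obtain it, place a small vortex ring of suitable strength at the midpoint of each edge.

For (a), the $C^k$ norms of $\phi(m\,\cdot)$ grow polynomially in $m$, whereas (4.4) is exponential. Hence the seminorms $u(0)\mapsto e^{-\sigma mT/4}\max_n\|u_h^n\|$ are not equicontinuous. The Banach–Steinhaus theorem on the Fréchet space of smooth divergence-free fields gives the claim.

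For (b), take $u(0)=U+e^{-\sqrt m}\phi(m\,\cdot)$. These data tend to $U$ in $C^\infty$. By Galilean invariance and the standard $H^k$ energy estimates, which are uniform in $\nu$, the exact solutions exist on $[0,T]$ for large $m$ and tend to $U$ in $C^\infty$. By (4.4), $|w^n|$ exceeds $c_2$ at a time $t_n\lesssim m^{-1/2}$. $\square$

**Remark 4.3.** The pressure plays no role in this growth. For pure transport, $v^n=I_h\Phi_\tau^*v^{n-1}$, the projection $P_hv^n$ solves the linear scheme with $\nu=0$. If $v$ is read as a magnetic vector potential, Lemma 4.1 exhibits a spurious dynamo driven by a uniform flow. In two dimensions this cannot happen, because linear transport of the vorticity is then an $L^1$ contraction.

**Remark 4.4.** The matrix of $L$ depends continuously on $U$ and on the vertices, so the growing mode survives small periodic perturbations of both. For $\nu=ch$, the amplification (4.4) is exponential in $t/\nu$. Exponential dependence of stability constants on $1/\nu$ is therefore unavoidable on general periodic meshes. The shape-regularity constant of our meshes is large, and there is no conflict with the experiments in [15].

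### 4.2 A stabilized method

We now allow any shape-regular, quasi-uniform family of meshes of $\mathbb T^3$. To the left-hand side of (3.4) we add $j_h(u_h^n,v)$, where
$$
j_h(u,v)=\frac{\delta^2}{h}\sum_{\text{faces }\mathsf f}\int_{\mathsf f}[\![\operatorname{curl}u]\!]\cdot[\![\operatorname{curl}v]\!],\qquad |v|_J^2=j_h(v,v).
$$
Yu [18] uses a penalty of this type for the magnetic field in an Eulerian scheme. Inequality (4.7) below is a version of his discrete curl inverse inequality.

**Theorem 4.5 (Convergence uniformly in the viscosity).** *Let $0\le\nu\le1$, and let $u\in C^1([0,T];C^2(\mathbb T^3))$ and $p\in C([0,T];C^2(\mathbb T^3))$ solve (1.1). There are $c,C>0$, depending on these norms, $T$, $\eta$ and the mesh regularity but not on $\nu$, such that under (3.11) the stabilized scheme satisfies*
$$
\max_{t_n\le T}\|u(t_n)-u_h^n\|\le C\delta.
$$
*For $\delta=\max(h,\tau/c)$, the error is $O(h+\tau)$.*

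*Proof.* Let $\Pi_h$ be the $L^2$ projection onto $\nabla Q_h$. It is uniformly bounded in $L^r$ for $2\le r\le6$. This follows from the Calderón–Zygmund inequality and the $W^{1,r}$ stability of the Ritz projection; see [13] and [4, Ch. 8].

Set $\hat u=P_hI_hu$ and $\theta^n=u_h^n-\hat u(t_n)$. Since $\hat u-u=(I-\Pi_h)(I_hu-u)$, we have
$$
\|\hat u-u\|_6+\|\partial_t(\hat u-u)\|+\|\operatorname{curl}(\hat u-u)\|_\infty\lesssim h,\qquad |\hat u|_J\lesssim\delta. \tag{4.5}
$$
With the conventions of Theorem 3.6, we prove by induction that
$$
\max_{n\le m}\|\theta^n\|^2+\tau\sum_{n\le m}|\theta^n|_J^2\le C_*^2\delta^2. \tag{4.6}
$$
Fix $1\le n\le m+1$ and evaluate $u$, $\omega$ and $\hat u$ at $t_{n-1}$. Abbreviate
$$
\theta=\theta^{n-1},\quad \zeta=\operatorname{curl}\theta,\quad e=\|\theta\|+|\theta|_J,\quad \beta=1+\delta^{-3/4}e,\quad \kappa=\beta+\tau\beta^2/\delta.
$$

*Step 1: Bounds from the penalty.* Let $F\in Q_h^3$ be obtained by averaging the piecewise constant field $\zeta$ at the vertices. Then $h^{-1}\|\zeta-F\|+\|\nabla F\|\lesssim\delta^{-1}e$. From $\|\zeta\|^2=(\zeta,\zeta-F)+(\theta,\operatorname{curl}F)$ and $h\|\zeta\|\lesssim\|\theta\|$, we get
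$$
\|\zeta\|^2\lesssim\delta^{-1}\|\theta\|\,e. \tag{4.7}
$$
Sobolev and inverse inequalities give $\|\zeta\|_6+\|F\|_6\lesssim\delta^{-1}e$. By interpolation, $\|\zeta\|_3\lesssim\delta^{-3/4}e$.

Let $\theta=z+\nabla\phi$ be the Helmholtz decomposition. Then $\nabla\phi=(I-\Pi_h)\nabla(\phi-I_h^0\phi)$. Estimating the broken Hessian of $\phi$ as in Lemma 3.1, we obtain
$$
\|\nabla z\|_r+h^{-1}\|\theta-z\|_r\lesssim\|\zeta\|_r,\qquad 2\le r\le6. \tag{4.8}
$$
The Gagliardo–Nirenberg inequality gives $\|z\|_\infty\lesssim\|z\|^{1/4}\|z\|_{W^{1,6}}^{3/4}\lesssim\delta^{-3/4}e$.

*Step 2: The advecting velocity.* Put $y=u+z$. By (4.5) and (4.8),
$$
\|\nabla y\|_r+h^{-1}\|u_h^{n-1}-y\|_r\lesssim1+\|\zeta\|_r.
$$
Apply Lemma 3.2 to $b=Ry+R(u_h^{n-1}-y)$. This gives
$$
\|y\|_\infty+\|b\|_\infty+\|\nabla b\|_3+\delta^{-1}\|b-y\|_3\lesssim\beta,\qquad \|\nabla b\|_\infty\lesssim\delta^{-1/2}+\delta^{-3/2}e.
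$$
By (4.6), $\tau e^2\lesssim C_*^2\delta^2$, so (3.5) holds for small $c$. The second bound in (3.13) also remains valid.

*Step 3: The convective term.* Apply Lemma 3.3 to $\hat u$, with $I_h^0\omega$ in place of $F$. Splitting as for $T_2$ above, we find
$$
\|N(b,\hat u)-\omega\times u\|\lesssim\kappa(\delta+\|\theta\|).
$$
Applied to $\theta$ and the field $F$ of Step 1, the same lemma gives
$$
N(b,\theta)-\zeta\times y=(\overline F-\zeta)\times b+\zeta\times(b-y)+r_1+r_2.
$$
Each of these four terms is $O(\kappa e)$ in $L^2$. For the second and fourth, use Hölder's inequality with exponents 6 and 3.

Since $u$ and $z$ are divergence-free and $\operatorname{curl}z=\zeta$,
$$
(\zeta\times y,z)=(\operatorname{curl}z\times u,z)=((z\cdot\nabla)u,z)=O(\|\theta\|^2).
$$
By (4.7) and (4.8),
$$
|(\zeta\times y,\theta-z)|\lesssim\beta h\|\zeta\|^2\lesssim\kappa e\|\theta\|,
$$
and by Young's inequality and (4.7),
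$$
|(\zeta\times y,\theta^n-\theta)|\le\frac1{2\tau}\|\theta^n-\theta\|^2+C\kappa e\|\theta\|.
$$
Altogether,
$$
|(N(b,u_h^{n-1})-\omega\times u,\theta^n)|\le\frac1{2\tau}\|\theta^n-\theta\|^2+C\kappa(\delta+e)\big(\|\theta\|+\|\theta^n\|\big). \tag{4.9}
$$

*Step 4: Closing the induction.* Average (1.1) over the time step, subtract it from the scheme, and test with $\theta^n$. We use (4.5) and $(\nabla p,\theta^n)=(\nabla(p-I_h^0p),\theta^n)$. The consistency terms other than (4.9) are bounded by
$$
C\delta\big(\|\theta^n\|+|\theta^n|_J+\nu\|\operatorname{curl}\theta^n\|\big).
$$
The dissipation of the implicit Euler step absorbs the first term in (4.9). Young's inequality then gives
$$
\|\theta^n\|^2-\|\theta^{n-1}\|^2+\tau\big(|\theta^n|_J^2-\tfrac12|\theta^{n-1}|_J^2\big)\lesssim\tau\delta^2+\tau\kappa^2\big(\|\theta^{n-1}\|^2+\|\theta^n\|^2\big).
$$
Finally, $\kappa\lesssim1+\delta^{-3/4}e+\tau\delta^{-5/2}e^2$. Summing over the time steps and using $\tau\sum e^2\lesssim C_*^2\delta^2$, we obtain
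$$
\tau\sum\big(\delta^{-3/4}e+\tau\delta^{-5/2}e^2\big)^2\lesssim C_*^2\delta^{1/2}+C_*^4\tau/\delta.
$$
The right-hand side is as small as we wish for small $c$. The discrete Gronwall lemma therefore proves (4.6) for $m+1$, with a constant independent of $C_*$ and $\nu$. Together with (4.5), this gives the result. $\square$

## 5 Concluding remarks

Nitsche's method and edge-based semi-Lagrangian transport together give a convergent solver for viscous flow with no-slip walls. The half order lost in the energy estimate does not affect the velocity or the vorticity away from the wall, even on nonconvex polyhedra.

Commutation with the curl and upwinding do not, however, guarantee stability in three dimensions. The counterexample excludes a convergence theory for the inviscid method under the usual mesh assumptions. A penalty on vorticity jumps removes this obstruction without lowering the order or changing the transport step.

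The analysis does not cover the second-order and energy-constrained variants in [15], and the viscosity-uniform estimate is restricted to periodic flows. It also remains open which mesh conditions make the unstabilized transport step stable.
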